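# Lipschitz bounds for nonautonomous integrals by a single truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Filippis and Mingione proved that vector-valued minimizers of nonautonomous, nonuniformly elliptic integrals, with Sobolev coefficients and a borderline forcing term, are locally Lipschitz. We give a short, self-contained proof of their theorem. One Caccioppoli inequality and one sum over levels replace Moser's iteration, the nonlinear potential estimates and the separate argument in two dimensions. The proof also removes one of their two restrictions on the rate of nonuniform ellipticity.

## 1. Introduction

This paper concerns gradient bounds for minimizers of

$$
\mathcal F(w;\Omega):=\int_\Omega\big[F(x,Dw)-f\cdot w\big]\,dx,\qquad F(x,z)=\tilde F(x,|z|). \tag{1.1}
$$

Here $\Omega\subset\mathbb R^n$ is bounded and open, $w$ takes values in $\mathbb R^N$, $n\ge2$ and $N\ge1$. The forcing term satisfies

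$$
|f|\in\mathfrak X(\Omega):=\begin{cases}L(n,1)(\Omega)&\text{if } n>2,\\ L^2(\log L)^{\mathfrak a}(\Omega),\ \ \mathfrak a>2,&\text{if } n=2.\end{cases} \tag{1.2}
$$

**Definition 1.1.** A map $u\in W^{1,1}_{\rm loc}(\Omega;\mathbb R^N)$ is a *minimizer* if, on each open $\Omega'\Subset\Omega$, the value $\mathcal F(u;\Omega')$ is finite and is the minimum of $\mathcal F(\cdot\,;\Omega')$ over $u+W^{1,1}_0(\Omega';\mathbb R^N)$.

For uniformly elliptic systems of radial type, the condition $f\in L(n,1)$ was studied by Cianchi & Maz'ya [4] and Kuusi & Mingione [12]. Beck & Mingione [1] treated nonuniformly elliptic autonomous integrands under (1.2). For $f\equiv0$, Marcellini [13] dealt with general growth, and Eleuteri, Marcellini & Mascolo [7] with $(p,q)$-growth and Sobolev coefficients.

De Filippis & Mingione [6] combined these features in one theorem, the first of [6, Section 4.5], which covers both polynomial and exponential growth. We reprove it, in a slightly stronger form, as Theorem 4.1 below. More recent papers address limiting conditions on the coefficients [8, 9] or autonomous scalar integrands [10]. We know of no other proof of the theorem of [6] in its full generality.

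### 1.1. Polynomial growth

The following model case shows what is gained. Write $\langle t\rangle:=(t^2+\mu^2)^{1/2}$ with $\mu\in[0,1]$.

**Theorem 1.2.** *Let $1<p\le q$, and let $F$ satisfy assumption (A1) of Section 4, with $h\in L^d(\Omega)$ and $d>n$. For $t=|z|>0$, suppose that*

- *the eigenvalues of $\partial_{zz}F(x,z)$ lie between $\nu\langle t\rangle^{p-2}$ and $\Lambda(\langle t\rangle^{q-2}+\langle t\rangle^{p-2})$, where $\nu,\Lambda>0$;*
- *$|\partial_x\tilde F'(x,t)|\le h(x)(\langle t\rangle^{q-2}+\langle t\rangle^{p-2})\,t$;*
- *$t\mapsto\tilde F'(x,t)/(\langle t\rangle^{p-2}t)$ is non-decreasing.*

*If (1.2) holds and $q/p<1+1/n-1/d$, then every minimizer of (1.1) is locally Lipschitz.*

For $p<2$ and $f\not\equiv0$, the result in [6] needs a second upper bound on $q/p$, which tends to $1$ as $p\to1$. Bounds of this kind also occur in [1] and in the scalar result of Bella & Schäffner [2].

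### 1.2. The method

Let $v$ be the energy density associated with the lower ellipticity bound. In [6], $v$ is estimated on shrinking balls. The ellipticity ratio then multiplies every term of the iteration, including the one containing $f$. A preliminary Moser iteration is needed to control the coefficient term.

We truncate the compactly supported function $w=\eta v$ instead, where $\eta$ is one fixed cut-off. The derivative of $\eta$ becomes just another datum, and the ellipticity ratio never multiplies $f$.

Put $M=\sup w$. For a suitable $\eta$, all the data other than $f$ are bounded by $M\Gamma_0$, where the energy controls $\Gamma_0$ in some $L^\ell$. The gap condition says exactly that $\ell>n$. Since $\{w>M/2\}$ has measure $O(1/M)$, an elementary level-set lemma gives

$$
M\lesssim M^{1-(1/n-1/\ell)}+M^{1/\gamma}\|f\|_{\mathfrak X}
$$

for some $\gamma>1$. This bounds $M$.

The approximation is also short. Our approximating systems coincide with a Poisson system for large gradients, so their regularity follows from the mean value inequality.

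### 1.3. Sources and organization

Several ingredients are borrowed.

- Estimating a cut-off times a function of the gradient is Bernstein's device.
- The computation behind Lemma 6.1 goes back to Uhlenbeck [16] and Marcellini [13]. The function $G$, the power-type truncation of the integrand and the final convexity argument are as in [1, 6].
- Lemma 3.1 is a discrete form of the level-set estimates of Stampacchia [14] and Talenti [15]. Related estimates are applied to gradients in [2, 4]. As in [2], we use Young's inequality in the metric of the coefficient matrix.
- Smoothing the boundary datum while adding a small regularizing term is standard; see [11]. Exploiting linearity at infinity is an idea of Chipot & Evans [3].

No result from these papers is used in the proofs. We do not revisit the parts of [6] on the uniformly elliptic borderline case, Calderón–Zygmund estimates or obstacles.

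Sections 2 and 3 contain notation and the level-set lemma, and Section 4 states the general theorem. Section 5 constructs the approximation, Section 6 proves the a priori estimate, and Section 7 passes to the limit. Section 8 justifies the differentiations made in Section 6.

## 2. Notation

The letter $B$ denotes a ball of radius $r\le1$, and $sB$ is the concentric ball of radius $sr$. Norms without a domain are taken over $B$, and functions on $B$ are extended by zero when necessary. A prime denotes $\partial_t$. Conditions involving $\partial_x$ are required for $x$ outside a null set that does not depend on $t$.

Constants $c$ depend only on

$$
\mathtt{data}:=(n,N,\gamma,\nu,T,K,d,\tau,\mathfrak a),
$$

whose entries are introduced in (1.2) and Section 4. Constants $C$ are merely finite and do not enter the final estimate.

We use only textbook facts: the calculus of Sobolev functions, Sobolev's inequality, lower semicontinuity of convex integrals, and the mean value inequality for subharmonic functions.

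## 3. Function spaces and an iteration lemma

For $n>2$, set $\|f\|_{\mathfrak X}:=\int_0^\infty|\{|f|>\lambda\}|^{1/n}\,d\lambda$. For $n=2$, let $\|f\|_{\mathfrak X}$ be the Luxemburg norm associated with $t^2\log^{\mathfrak a}(e+t)$. In both cases $\|f\|_{L^n}\le\|f\|_{\mathfrak X}$.

Given $\Gamma\in L^2(\mathbb R^n)$ and $m>0$, define

$$
\omega_\Gamma(m):=\sup_{|A|\le m}\|\Gamma\|_{L^2(A)},\qquad
\mathbf I(\Gamma,m):=\sum_{i\ge0}m_i^{\frac1n-\frac12}\,\omega_\Gamma(m_i),\qquad m_i:=2^{-i}m .
$$

By Minkowski's inequality, $\mathbf I(\cdot,m)$ is subadditive and does not increase under mollification.

**Lemma 3.1.** *Let $0\le w\in W^{1,2}_0(B)$, $k_0\ge0$ and $|\{w>k_0\}|\le m$. Suppose that*

$$
\int_{\{w>k\}}|Dw|^2\,dx\le\int_{\{w>k\}}\Gamma^2\,dx\qquad\text{for every }k\ge k_0 .
$$

*Then $w\le k_0+c(n)\,\mathbf I(\Gamma,m)$ almost everywhere.*

*Proof.* Let $k_i$ be the least $k\ge k_0$ such that $|\{w>k\}|\le m_i$. If $k_{i+1}>k_i$, then $|\{w\ge k_{i+1}\}|\ge m_{i+1}$. The inequalities of Sobolev and Hölder therefore give

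$$
(k_{i+1}-k_i)\,m_{i+1}^{1-\frac1n}\le\|(w-k_i)_+\|_{L^{n/(n-1)}}\le c\int_{\{w>k_i\}}|Dw|\,dx\le c\,m_i^{\frac12}\,\omega_\Gamma(m_i).
$$

Divide by $m_{i+1}^{1-1/n}$, sum over $i$, and note that $w\le\lim_i k_i$ almost everywhere. ∎

**Lemma 3.2.** *If $\ell>n$ and $0<m\le|B|$, then*

$$
\mathbf I(\Gamma,m)\le c(n,\ell)\,m^{\frac1n-\frac1\ell}\|\Gamma\|_{L^\ell},\qquad
\mathbf I(f,m)\le c(n,\mathfrak a)\,\|f\|_{\mathfrak X}.
$$

*Proof.* The first bound follows from $\omega_\Gamma(m_i)\le m_i^{1/2-1/\ell}\|\Gamma\|_{L^\ell}$.

Let $n>2$ and $\delta(\lambda):=|\{|f|>\lambda\}|$. Since $|f|=\int_0^\infty\mathbf 1_{\{|f|>\lambda\}}\,d\lambda$, we have $\omega_f(m_i)\le\int_0^\infty\min\{m_i,\delta(\lambda)\}^{1/2}\,d\lambda$. Summing two geometric series gives

$$
\sum_i m_i^{\frac1n-\frac12}\min\{m_i,\delta\}^{\frac12}\le c\,\delta^{\frac1n},
$$

and the second bound follows on integrating in $\lambda$.

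Let $n=2$ and normalize $\|f\|_{\mathfrak X}=1$. Splitting at the level $|f|=2^{i/4}$ gives

$$
\omega_f(m_i)^2\le\pi2^{-i/2}+\log^{-\mathfrak a}(e+2^{i/4})\le c\,(1+i)^{-\mathfrak a}.
$$

The square roots are summable because $\mathfrak a>2$. ∎

## 4. Assumptions and the general result

### 4.1. Assumptions

Set $a:=\tilde F'/t$ and $b:=\tilde F''=(ta)'$. These are the eigenvalues of $\partial_{zz}F(x,z)$ at $|z|=t>0$.

**(A1) Regularity.** The integrand $F\ge0$ is convex in $z$, and $\tilde F(x,\cdot)\in C^1[0,\infty)\cap C^2(0,\infty)$ for every $x$. On $\Omega\times(0,\infty)$, the functions $\tilde F,\tilde F'$ are continuous and $\tilde F'',\partial_x\tilde F'$ are Carathéodory, with $\tilde F'(\cdot,t)\in W^{1,n}(\Omega)$ for each $t>0$. There is $0\le h\in L^d(\Omega)$, $d>n$, such that for every compact $J\subset(0,\infty)$,

$$
a+b\le C_J,\qquad|\partial_xa|\le C_J\,h\qquad\text{on }\Omega\times J.
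$$

**(A2) Lower ellipticity.** There are $T,\nu>0$, $\gamma>1$, $\mu\in[0,1]$ and a continuous function $g\ge0$ on $\Omega\times(0,\infty)$ with the following properties.

- Both $a/\langle t\rangle^{\gamma-2}$ and $g/\langle t\rangle^{\gamma-2}$ are non-decreasing in $t$, and $g(\cdot,T)\ge\nu$.
- For $t\ge T$, $g(\cdot,t)\in W^{1,d}(\Omega)$, and $\partial_xg$ is Carathéodory.

Define

$$
G(x,t):=\int_T^{\max\{t,T\}}g(x,\xi)\,\xi\,d\xi,\qquad H:=1+G. \tag{4.1}
$$

**(A3) Rate of nonuniform ellipticity.** There are $K\ge1$ and $\sigma,\hat\sigma,\tau\ge0$ such that, for $t\ge T$,

$$
g\le a,b\le KH^\sigma g,\qquad t^2|\partial_xa|\le KhH^{1+\tau},\qquad|\partial_xg|\le KhH^{\hat\sigma}g, \tag{4.2}
$$

and

$$
\hat\sigma+\frac\sigma2\le\tau<\frac1n-\frac1d . \tag{4.3}
$$

### 4.2. The general result

Put

$$
\kappa:=\frac1n-\frac1d-\tau,\qquad\gamma_*:=\min\Big\{\gamma,\frac32\Big\},\qquad\theta:=\frac{\gamma_*}{(\gamma_*-1)\,n\kappa}.
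$$

**Theorem 4.1.** *Let $u$ be a minimizer of (1.1) under (1.2) and (A1)–(A3). Then $Du\in L^\infty_{\rm loc}(\Omega;\mathbb R^{N\times n})$. For every ball $B\Subset\Omega$ of radius $r\le1$ and every $s\in(0,1)$,*

$$
\|G(\cdot,|Du|)\|_{L^\infty(sB)}\le c\left(\frac{1+\|h\|_{L^d(B)}}{(1-s)\,r}\right)^{1/\kappa}\Big[\|F(\cdot,Du)\|_{L^1(B)}+\|f\|_{\mathfrak X(B)}+1\Big]^{\theta}, \tag{4.4}
$$

*where $c=c(\mathtt{data})$.*

**Remark 4.2 (The hypotheses of [6]).** The assumptions in [6] involve functions $g_1,g_2,g_3$, bounded on each $\Omega\times J$, and $\bar G:=G+(T^2+1)^{\gamma/2}$. They include (A1), (A2) with $g=g_1$, the bound $|\partial_x\tilde F'|\le hg_3$, and, for $t\ge T$,

$$
g_1\le a,b\le g_2\le c_{\rm b}\bar G^\sigma g_1,\qquad g_3t\le c_{\rm b}\bar G^{1+\sigma},\qquad|\partial_xg_1|\le h\bar G^{\hat\sigma}g_1 .
$$

They also require

$$
\sigma+\hat\sigma<\frac1n-\frac1d\qquad\text{and}\qquad
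\sigma+\hat\sigma<\Big(1-\frac1\gamma\Big)\cdot\begin{cases}\frac4{\vartheta(n-2)}&n>2,\\[2pt] \frac2\vartheta&n=2,\end{cases} \tag{4.5}
$$

where $\vartheta=1$ if $\gamma\ge2$ and $\vartheta=2$ otherwise.

Since $\bar G\le(T^2+1)^{\gamma/2}H$, condition (A3) holds with $\tau=\sigma+\hat\sigma$. Our $K$ and $\nu$ are controlled by the data of [6]. Thus Theorem 4.1 contains their theorem together with its estimate. It does not need the second inequality in (4.5), nor their smallness condition on $r$.

The choice $\sigma=0$, $\tau=\hat\sigma$ also gives the last theorem of [6, Section 4.5], which concerns bounded ellipticity ratio.

### 4.3. Reductions

Convexity and radial symmetry imply that $\tilde F'$ is non-negative and non-decreasing in $t$. Hence $0\le\tilde F(x,0)\le F(x,Du)$. Subtracting this locally integrable function, we may assume that $\tilde F(x,0)=0$.

Next, $t^{2-\gamma_*}\langle t\rangle^{\gamma-2}$ is non-decreasing, because $2-\gamma_*+(\gamma-2)t^2/\langle t\rangle^2\ge0$. We may therefore replace $(\gamma,\mu)$ by $(\gamma_*,0)$. From now on,

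$$
1<\gamma\le\tfrac32,\qquad t^{2-\gamma}a\ \text{ and }\ t^{2-\gamma}g\ \text{ are non-decreasing in }t. \tag{4.6}
$$

For $T\le\xi\le t$, this gives $\nu(\xi/T)^{\gamma-2}\le g(x,\xi)\le g(x,t)(\xi/t)^{\gamma-2}$. Integrating, and using $gt^2\ge\nu T^2$, we obtain

$$
t^\gamma\le cH\quad\text{for }t\ge0,\qquad H\le c\,gt^2\quad\text{for }t\ge T. \tag{4.7}
$$

Only the monotonicity of $t^{2-\gamma}g$ and the bound $g(\cdot,T)\ge\nu$ were used here. Finally, $g\le a$ on $[T,\infty)$ gives $H\le1+\tilde F$.

## 5. Approximation of the integrand

For $L>\max\{T,1/T\}$, let $[t]:=\min\{\max\{t,1/L\},L\}$ and $\lambda(t):=\max\{1,t/L\}$. Define

$$
a_L(x,t):=a(x,[t])\,\lambda^{\gamma-2},\qquad g_L(x,t):=g(x,[t])\,\lambda^{\gamma-2}.
$$

Let $\varepsilon>0$. Since $\gamma<2$, there is $S>L$ such that $a_L\le\varepsilon/4$ for $t\ge S$. With $\chi(t):=\min\{1,(2-t/S)_+\}$, set

$$
\hat a:=\varepsilon+\chi a_L,\qquad\hat g:=\varepsilon+g_L .
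$$

The remaining objects are defined as before:

- $b_L:=(ta_L)'$ and $\hat b:=(t\hat a)'$, taking right derivatives at the finitely many corners;
- $F_L:=\int_0^ta_L\,\xi\,d\xi$ and $\hat F:=\int_0^t\hat a\,\xi\,d\xi$;
- $H_L$ and $\hat H$ are given by (4.1), with $g_L$ and $\hat g$ in place of $g$.

**Lemma 5.1.** *The following hold, with $c$ independent of $L$, $\varepsilon$ and $S$.*

*(i) For $t\ge T$,*

$$
\hat g/c\le\hat a,\hat b\le c\hat H^\sigma\hat g,\qquad t^2|\partial_x\hat a|\le ch\hat H^{1+\tau},\qquad|\partial_x\hat H|\le ch\hat H^{1+\hat\sigma},\qquad\hat H\le c\,\hat gt^2 .
$$

*(ii) For $t\ge0$, we have $t^\gamma\le c\hat H$ and $\hat H\le c(1+\hat F)$.*

*(iii) For $t\ge0$, we have $\varepsilon/2\le\hat a,\hat b\le C$ and $|\partial_x\hat a|\le Ch$. Moreover, $\hat a=\varepsilon$ for $t\ge2S$.*

*(iv) Let $C_0:=\sup_\Omega\tilde F'(\cdot,T)$. For $t\ge0$,*

$$
F_L\le\tilde F+C_0/L,\qquad\hat F\le F_L+\varepsilon t^2/2 .
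$$

*For $t\le L$, we also have $\tilde F\le\hat F+C_0/L$ and $H\le\hat H$.*

*Proof.* We first check (4.2) for $a_L,b_L,g_L,H_L$. On $[T,L)$ nothing has changed. For $t\ge L$, we have $b_L=(\gamma-1)a_L$ and $a_L/g_L=a(x,L)/g(x,L)$. Also, by (4.7) at $t=L$,

$$
H_L(x,t)=H(x,L)+g(x,L)L^2\,\frac{\lambda^\gamma-1}{\gamma}\ge\frac{\lambda^\gamma H(x,L)}{c}.
$$

Hence $t^2|\partial_xa_L|\le Kh\lambda^\gamma H(x,L)^{1+\tau}\le chH_L^{1+\tau}$. Since $H(x,L)\le H_L(x,t)$, we conclude that for all $t\ge T$,

$$
(\gamma-1)g_L\le a_L,b_L\le KH_L^\sigma g_L,\qquad t^2|\partial_xa_L|\le chH_L^{1+\tau},\qquad|\partial_xg_L|\le KhH_L^{\hat\sigma}g_L .
$$

Now $H_L\le\hat H$, $|\partial_x\hat a|\le|\partial_xa_L|$ and $\partial_x\hat H=\int_T^t\partial_xg_L\,\xi\,d\xi$. This gives the second and third bounds in (i).

For $T\le t<S$, the first bound follows by adding $\varepsilon$ to $a_L$, $b_L$ and $g_L$. For $t\ge S$, we have $g_L\le a_L\le\varepsilon/4$ and $|t\chi'|\le2$. Thus $\hat a$, $\hat g$ and $\hat b=\varepsilon+\chi b_L+t\chi'a_L$ all lie in $[\varepsilon/2,\,5\varepsilon/4]$, and the first bound holds again.

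The proof of (4.7) applies to $\hat g$. Together with $\hat g\le c\hat a$, it completes (i) and gives (ii). Part (iii) follows from the above and from (A1) with $J=[1/L,L]$.

For (iv), note that $a_L=a$ on $[1/L,L]$, and $a_L\le a$ on $[L,\infty)$ by (4.6). On $(0,1/L)$, both $ta_L$ and $ta$ lie in $[0,C_0]$. Integrate these relations. ∎

## 6. A priori estimates

Fix $B\Subset\Omega$, and let $\hat f\in C_c^\infty(\mathbb R^n;\mathbb R^N)$ be a mollification of $f\mathbf 1_B$. In this section $u\in W^{1,2}(B;\mathbb R^N)$ is a weak solution of

$$
-\operatorname{div}\Sigma=\hat f,\qquad\Sigma:=\hat a(x,|Du|)\,Du . \tag{6.1}
$$

We drop the hats from $\hat a,\hat b,\hat g,\hat H$ and evaluate these functions at $(x,t)$, where $t:=|Du(x)|$. Set

$$
v:=H(x,t)\ge1,\qquad\Theta:=hv^{1+\tau}+|\hat f|\,v^{1/\gamma}.
$$

Proposition 8.2 shows that $u\in W^{2,2}_{\rm loc}\cap W^{1,\infty}_{\rm loc}$, that $\Sigma,v\in W^{1,2}_{\rm loc}$, and that

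$$
D_j\Sigma_i=aD_jD_iu+(a'D_jt+\partial_{x_j}a)D_iu,\qquad Dv=gt\,Dt+\partial_xH\ \text{ on }\{t>T\}. \tag{6.2}
$$

Differentiating (6.1), we get

$$
\int_BD_j\Sigma\cdot D\psi\,dx=-\int_B\hat f\cdot D_j\psi\,dx \tag{6.3}
$$

for every compactly supported $\psi\in W^{1,2}(B;\mathbb R^N)$.

### 6.1. The Caccioppoli inequality

**Lemma 6.1.** *Let $0\le\eta\le1$ be Lipschitz with compact support in $B$, and let $w:=\eta v$. For every $k\ge1$,*

$$
\int_{\{w>k\}}|Dw|^2\,dx\le c\int_{\{w>k\}}\big(v^{1+\sigma/2}|D\eta|+\eta\Theta\big)^2\,dx .
$$

*Proof.* Put $\zeta:=\eta(w-k)_+$, take $\psi=\zeta D_ju$ in (6.3), and sum over $j$. All integrals are over $\{w>k\}$, where $\eta>0$ and $t>T$.

On this set define

$$
P_{ij}:=\frac{D_iu\cdot D_ju}{t^2},\qquad\mathcal A:=\frac{a(I-P)+bP}{g}.
$$

The matrix $P$ is symmetric and non-negative with trace one. Hence $0\le P\le I$, and Lemma 5.1(i) gives

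$$
c^{-1}I\le\mathcal A\le cv^\sigma I .
$$

Write $|X|_{\mathcal A}^2:=\mathcal AX\cdot X$. Using (6.2), $ta'=b-a$ and $\sum_iD_iu\cdot D_jD_iu=tD_jt$, we obtain

$$
\int\zeta\,Q\,dx+\int\big[\mathcal A(Dv-\partial_xH)+W\big]\cdot D\zeta\,dx=0,
$$

where

$$
\begin{aligned}
Q&:=a\big(|D^2u|^2-|Dt|^2\big)+b|Dt|^2+t\,\partial_xa\cdot Dt+\hat f\cdot\Delta u,\\
W_i&:=t^2(P\partial_xa)_i+\hat f\cdot D_iu .
\end{aligned}
$$

By Lemma 5.1(i) and (ii), we have $t^2|\partial_xa|+t|\hat f|\le c\Theta$. So $|W|\le c\Theta$. Since $|Dt|\le|D^2u|$, we also get

$$
Q\ge\frac gc|D^2u|^2-\frac{c\Theta}{t}|D^2u|\ge-\frac{c\Theta^2}{gt^2}\ge-\frac{c\Theta^2}{v}.
$$

By (4.3), the vector $V:=\partial_xH-\mathcal A^{-1}W$ satisfies

$$
|V|_{\mathcal A}\le chv^{1+\hat\sigma+\sigma/2}+c|W|\le c\Theta .
$$

As $\zeta\le\eta^2v$, we arrive at

$$
\int\mathcal A(Dv-V)\cdot D\zeta\,dx\le c\int_{\{w>k\}}\eta^2\Theta^2\,dx . \tag{6.4}
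$$

Set $X:=vD\eta+\eta V$ and $Y:=(1-k/w)\,vD\eta$. On $\{w>k\}$ we have $\eta(Dv-V)=Dw-X$ and $D\zeta=\eta(Dw+Y)$. Therefore

$$
2\mathcal A(Dv-V)\cdot D\zeta=2\mathcal A(Dw-X)\cdot(Dw+Y)\ge|Dw|_{\mathcal A}^2-|X|_{\mathcal A}^2-|Y|_{\mathcal A}^2 .
$$

The difference between the two sides of this inequality is $|Dw-X+Y|^2_{\mathcal A}$. Finally, $|X|_{\mathcal A}+|Y|_{\mathcal A}\le c(v^{1+\sigma/2}|D\eta|+\eta\Theta)$. Inserting these bounds in (6.4) proves the lemma. ∎

### 6.2. The gradient bound

**Proposition 6.2.** *Let $E:=\int_Bv\,dx$. For every $s\in(0,1)$,*

$$
\|v\|_{L^\infty(sB)}\le c\left(\frac{1+\|h\|_{L^d}}{(1-s)\,r}\right)^{1/\kappa}(1+E)^{\frac1{n\kappa}}+c\,\|f\|_{\mathfrak X}^{\frac\gamma{\gamma-1}} .
$$

*Proof.* Choose $\rho\in C^1_c(B)$ with $\mathbf 1_{sB}\le\rho\le1$ and $|D\rho|\le2/((1-s)r)$. Let

$$
\eta:=\rho^d,\qquad w:=\eta v,\qquad M:=\|w\|_{L^\infty}<\infty .
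$$

It suffices to bound $M$, and we may assume $M\ge2$. We have

$$
v|D\eta|=d\,w^{1-1/d}v^{1/d}|D\rho|\le dM\,v^{1/d}|D\rho|,\qquad
\eta\Theta\le Mhv^\tau+M^{1/\gamma}|\hat f| .
$$

Since $\sigma/2\le\tau$, Lemma 6.1 gives the hypothesis of Lemma 3.1 with $k_0=M/2$ and

$$
\Gamma=cM\,\Gamma_0+cM^{1/\gamma}|\hat f|,\qquad\Gamma_0:=v^\tau\big(h+v^{1/d}|D\rho|\big).
$$

Define $\ell$ by $1/\ell:=\tau+1/d$, so that $1/n-1/\ell=\kappa>0$. By Hölder's inequality,

$$
\|\Gamma_0\|_{L^\ell}\le E^\tau\big(\|h\|_{L^d}+E^{1/d}\|D\rho\|_{L^\infty}\big)\le2\,\frac{1+\|h\|_{L^d}}{(1-s)\,r}\,(1+E)^{1/\ell}. \tag{6.5}
$$

The measure $m:=|\{w>M/2\}|$ is at most $\min\{|B|,2E/M\}$. Lemmas 3.1 and 3.2 now give

$$
M\le\frac M2+cM\Big(\frac EM\Big)^{\kappa}\|\Gamma_0\|_{L^\ell}+cM^{1/\gamma}\|f\|_{\mathfrak X}.
$$

One of the last two terms is at least $M/4$. Hence

$$
M\le cE\,\|\Gamma_0\|_{L^\ell}^{1/\kappa}+c\,\|f\|_{\mathfrak X}^{\gamma/(\gamma-1)}.
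$$

To conclude, use (6.5) and $1+1/(\ell\kappa)=1/(n\kappa)$. ∎

## 7. Proofs of Theorems 4.1 and 1.2

*Proof of Theorem 4.1.* Let $u$ be the minimizer in the statement and put $\mathcal E:=\int_BF(x,Du)\,dx$. By (4.7) and $H\le1+\tilde F$, we have $u\in W^{1,\gamma}(B)$ and $\|Du\|^\gamma_{L^\gamma}\le c(1+\mathcal E)$.

**Step 1: Approximating problems.** Fix a large integer $L$. Since $0\le F_L\le C(1+t^\gamma)$, the integral of $F_L$ is continuous on $W^{1,\gamma}(B)$. Choose $\bar u_L\in C^\infty(\overline B;\mathbb R^N)$ such that

$$
\|\bar u_L-u\|_{W^{1,\gamma}}\le\frac1L,\qquad\int_BF_L(x,|D\bar u_L|)\,dx\le\int_BF_L(x,|Du|)\,dx+\frac1L .
$$

Then choose $\varepsilon>0$ with $\varepsilon\|D\bar u_L\|^2_{L^2}\le1/L$. Let $\hat F,\hat H$ be the corresponding functions from Section 5, and let $\hat f$ be the mollification of $f\mathbf 1_B$ at scale $1/L$. All three depend on $L$.

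By Lemma 5.1(iii), the functional $\int_B[\hat F(x,|Dw|)-\hat f\cdot w]\,dx$ has a minimizer $u_L$ in $\bar u_L+W^{1,2}_0(B;\mathbb R^N)$, and $u_L$ solves (6.1). Comparison with $\bar u_L$ and Lemma 5.1(iv) give, as $L\to\infty$,

$$
\int_B\hat F(x,|Du_L|)\,dx\le\mathcal E+o(1)+\int_B\hat f\cdot(u_L-\bar u_L)\,dx . \tag{7.1}
$$

Let $E_L:=\int_B\hat H(x,|Du_L|)\,dx$. By Sobolev's inequality and Lemma 5.1(ii), the last term in (7.1) is at most

$$
c\,\|f\|_{L^n}\|Du_L-D\bar u_L\|_{L^1}\le c\,\|f\|_{\mathfrak X}\,(E_L+\mathcal E+1)^{1/\gamma}.
$$

Lemma 5.1(ii) and Young's inequality then yield, for large $L$,

$$
\|Du_L\|_{L^\gamma}^\gamma\le cE_L\le c\big(1+\mathcal E+\|f\|_{\mathfrak X}^{\gamma/(\gamma-1)}\big). \tag{7.2}
$$

Let $M_s$ denote the right-hand side of (4.4), with a suitable $c$. Proposition 6.2, together with $n\kappa\le1$, now gives $\hat H(x,|Du_L|)\le M_s$ on $sB$.

In particular, for fixed $s$ and large $L$, we have $|Du_L|\le(cM_s)^{1/\gamma}\le L$ on $sB$. By Lemma 5.1(iv),

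$$
H(x,|Du_L|)\le M_s,\qquad F(x,Du_L)\le\hat F(x,|Du_L|)+C_0/L\qquad\text{a.e. in }sB. \tag{7.3}
$$

**Step 2: Passage to the limit.** By (7.2), a subsequence of $u_L$ converges weakly in $W^{1,\gamma}(B)$, hence weakly in $L^{n/(n-1)}(B)$, to some $\tilde u\in u+W^{1,\gamma}_0(B;\mathbb R^N)$.

The first inequality in (7.3) defines a closed convex set of maps, which is therefore weakly closed. Thus

$$
H(x,|D\tilde u|)\le M_s\qquad\text{a.e. in }sB. \tag{7.4}
$$

Since $\hat f\to f$ in $L^n(B)$, lower semicontinuity, (7.3) and (7.1) give

$$
\int_{sB}F(x,D\tilde u)\,dx\le\liminf_{L\to\infty}\int_B\hat F(x,|Du_L|)\,dx\le\mathcal E+\int_Bf\cdot(\tilde u-u)\,dx .
$$

Letting $s\uparrow1$, we obtain $\mathcal F(\tilde u;B)\le\mathcal F(u;B)$.

**Step 3: Identification.** Compare $u$ with $(u+\tilde u)/2$. Minimality and convexity force $F(x,\cdot)$ to be affine on the segment from $Du(x)$ to $D\tilde u(x)$, for almost every $x$.

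But $\partial_{zz}F$ is positive definite for $|z|>T$. So at almost every point, either $Du=D\tilde u$ or both have norm at most $T$. In both cases $H(x,|Du|)=H(x,|D\tilde u|)$. Now (7.4) gives (4.4), and (4.7) shows that $Du$ is locally bounded. ∎

*Proof of Theorem 1.2.* Take $T=1$, $\gamma=p$ and $g=\nu\langle t\rangle^{p-2}$. For $t\ge1$, the function $H$ is comparable to $t^p$. Hence (A2) and (A3) hold with $\hat\sigma=0$ and $\sigma=\tau=q/p-1$, and Theorem 4.1 applies. ∎

## 8. Regularity of the approximating solutions

It remains to prove the facts stated with (6.2). We first record a chain rule; more general versions are in [5].

**Lemma 8.1.** *Let $\phi:B\times[0,\infty)\to\mathbb R$ be bounded, with $\phi(x,t)=\phi(x,t_0)$ for $t\ge t_0$. Assume that*

- *$\phi(x,\cdot)$ is Lipschitz uniformly in $x$, and is $C^1$ outside a finite set independent of $x$;*
- *$\phi(\cdot,t)\in W^{1,2}(B)$ for every $t$, and $\partial_x\phi$ is Carathéodory with $|\partial_x\phi|\le Ch$.*

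*If $0\le y\in W^{1,2}_{\rm loc}(B)$, then $\phi(\cdot,y)\in W^{1,2}_{\rm loc}(B)$ and*

$$
D[\phi(\cdot,y)]=\partial_x\phi(\cdot,y)+\phi'(\cdot,y)\,Dy,
$$

*where the last term is zero on $\{Dy=0\}$.*

*Proof.* Let $\phi_m$ be the piecewise affine interpolant of $\phi$ in $t$, with nodes $it_0/m$. It is a finite sum of products of a bounded $W^{1,2}$ function of $x$ and a bounded Lipschitz function of $t$. So the formula holds for $\phi_m$.

As $m\to\infty$, we have $\phi_m\to\phi$ uniformly and $\partial_x\phi_m(\cdot,y)\to\partial_x\phi(\cdot,y)$ almost everywhere. Also $\phi_m'(\cdot,y)\to\phi'(\cdot,y)$, except where $y$ takes values in a fixed countable set. There $Dy=0$ almost everywhere. The derivatives are dominated by $C(h+|Dy|)\in L^2_{\rm loc}$, so the formula passes to the limit. ∎

**Proposition 8.2.** *Let $u\in W^{1,2}(B;\mathbb R^N)$ solve (6.1). Then $u\in W^{2,2}_{\rm loc}\cap W^{1,\infty}_{\rm loc}$, the functions $\Sigma$ and $v$ belong to $W^{1,2}_{\rm loc}$, and (6.2) holds.*

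*Proof.* **Step 1: Second derivatives.** By Lemma 5.1(iii), the field $A(x,z):=\hat a(x,|z|)z$ is Lipschitz and strongly monotone in $z$, uniformly in $x$. It does not depend on $x$ when $|z|\ge2S$. Therefore, for a small vector $e$,

$$
|A(x+e,z)-A(x,z)|\le C|e|\int_0^1h(x+\xi e)\,d\xi
$$

for almost every $x$ and all $z$. This follows first for rational $|z|$, and then by continuity.

Write $\delta_eu:=u(\cdot+e)-u$, and test (6.1) with $\delta_{-e}(\eta^2\delta_eu)$, where $\eta\in C_c^\infty(B)$. Monotonicity and Young's inequality give

$$
\int_B\eta^2|\delta_eDu|^2\,dx\le C|e|^2\big(\|Du\|^2_{L^2}+\|h\|_{L^2}^2+\|D\hat f\|^2_{L^2}\big).
$$

Hence $u\in W^{2,2}_{\rm loc}$. Lemma 8.1, applied to $\hat a$, and the product rule give the first formula in (6.2). Its right-hand side is bounded by $C(|D^2u|+h)$. Thus $\Sigma\in W^{1,2}_{\rm loc}$ and (6.3) holds.

**Step 2: Boundedness of the gradient.** Let $\Phi$ be the mollification at scale one of $z\mapsto(|z|-2S-1)_+$. It is smooth and convex, with bounded first and second derivatives. It vanishes for $|z|\le2S$ and satisfies $\Phi(z)\ge|z|-2S-1$.

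For $0\le\varphi\in C_c^\infty(B)$, test (6.3) with $\psi=\varphi\,\partial_{z_j}\Phi(Du)$ and sum over $j$. Only the set $\{|Du|>2S\}$ contributes, and there $D_j\Sigma=\varepsilon D_jDu$. The term containing $\partial_{zz}\Phi$ is non-negative, so

$$
\varepsilon\int_BD[\Phi(Du)]\cdot D\varphi\,dx\le\sum_j\int_B\varphi\,D_j\hat f\cdot\partial_{z_j}\Phi(Du)\,dx\le C\int_B\varphi\,dx .
$$

Thus $\Phi(Du)+C|x|^2$ is weakly subharmonic for a suitable $C$. By the mean value inequality it is locally bounded above, and so $Du\in L^\infty_{\rm loc}$.

Finally, on any smaller ball, apply Lemma 8.1 to $\hat H(x,\min\{t,t_0\})$, with $t_0$ larger than the supremum of $|Du|$ there. This gives $v\in W^{1,2}_{\rm loc}$ and the second formula in (6.2). ∎
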